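\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\res}[2]{\medskip\noindent{\bf (#1)} {\em #2}\par\medskip}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Triangular deformations of the Richardson-Gaudin model in arbitrary rank}

\begin{quote}
{\bf Abstract.} Kulish, Stolin and Johannesson deformed the $sl(2)$ Richardson-Gaudin model by a Jordanian $r$-matrix and a nilpotent field. We treat every simple Lie algebra, every constant triangular $r$-matrix and every compatible field. An explicit algebra homomorphism carries all integrals of motion of the ordinary model, including the higher ones, to the deformed model, and determines the joint spectrum with multiplicities. For Jordanian deformations with real levels and nonzero field we find the generic Jordan form of the transfer matrix. In the principal case we construct eigenstates and find exactly the couplings at which additional ones appear. For $sl(2)$ all Jordan chains are obtained, at all couplings, by Lagrange interpolation of Richardson's solution in the magnetization. Finally, the deformation multiplies the geometric mean of the Schmidt weights of a Bethe state by an explicit factor, at most one, which is the same for every bipartition.
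\end{quote}

PACS numbers: 02.30.Ik, 03.65.Fd, 03.67.Mn, 74.20.Fg
\newpage

Pairing of fermions on $N$ levels $\epsilon_k$ is governed, in pseudospin variables, by the Richardson-Gaudin Hamiltonian \cite{Rich,Gaud}
\begin{equation}
H_{RG}=\sum_{k=1}^N\epsilon_kS^z_k+g\sum_{j,k=1}^NS^-_jS^+_k .
\end{equation}
It belongs to the commuting family of a Gaudin magnet in a constant field proportional to $1/g$ \cite{CRS}, and its exact solution is widely used for nuclei and small superconducting grains \cite{RMP}. Kulish, Stolin and Johannesson \cite{KSJ} added the Jordanian term $\xi(h\ot X^+-X^+\ot h)$ to the $r$-matrix and took the field to be $cX^+$. With $Y_{gl}=\sum_kY_k$, their integrable Hamiltonian is
\begin{equation}\label{KSJ}
J_2=h_{gl}^2+2h_{gl}+4X^-_{gl}X^+_{gl}
+2\sum_k\epsilon_k\Big(cX_k^++\xi\big(h_kX^+_{gl}-h_{gl}X^+_k\big)\Big),
\end{equation}
where our $2c$ is the coefficient called $c$ in their Hamiltonian. They proposed Bethe eigenstates. The structure and entanglement of these states, and the deformations of higher rank, were left open.

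Several related cases are understood. The Bethe ansatz for $sl(2)$ at $c=0$ is worked out in Refs.~\cite{CM,CMS}. The model with $\xi=0$ and a nilpotent field is analysed in Refs.~\cite{MTV,FFRy,Ryb}. Generalized eigenvectors of the $XXX$ chain with a constant Jordan-block twist were found recently \cite{NG,Kul}. For Jordanian $XXX$ chains it is known that the deformation can be traded for an operator-valued boundary twist \cite{BG,DLM}. In higher rank, commuting quadratic Hamiltonians are known for general $r$-matrices \cite{Skr,AMS}, while higher Hamiltonians have been constructed for the standard rational and trigonometric ones \cite{FFRe,Ryb06,FFT,MR}.

We prove six statements. Statements (A) and (B) give the higher integrals of motion and the spectrum for all constant triangular $r$-matrices of all simple Lie algebras. Statements (C) and (D) describe the Jordan form and the eigenstates of Jordanian models of any rank. Statement (E) solves the model (\ref{KSJ}), generalized eigenvectors included, and (F) concerns entanglement.

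Let us first fix the undeformed model. Let $\g$ be a complex simple Lie algebra with simply connected group $G$, nondegenerate invariant form $\ip{\cdot}{\cdot}$ and orthonormal basis $T_a$. The space of states $\HH=\ot_1^NV_k$ is a product of finite-dimensional irreducible modules with highest weights $\omega_k$ and highest vectors $\Omega_k$. The $\epsilon_k$ are distinct, and $Y(\lambda)=\sum_kY_k/(\lambda-\epsilon_k)$ for $Y\in\g$. In a constant field $\nu\in\g$ the transfer matrix is
\begin{equation}\label{tau}
\tau(\lambda;\nu)=t_0(\lambda)+2\nu(\lambda)+\ip\nu\nu,\qquad t_0(\lambda)=\sum_aT_a(\lambda)^2 .
\end{equation}
The higher integrals are the images of the Feigin-Frenkel centre, a subalgebra of $U(u^{-1}\g[u^{-1}])$, under the maps
$$
xu^{-m}\mapsto\delta_{m1}\ip x\nu+\sum_k\frac{x_k}{(\lambda-\epsilon_k)^{m}} .
$$
They generate a commutative algebra $\BB$ of $G$-equivariant polynomial functions $B:\g\to\End\HH$, which contains $\tau(\lambda;\cdot)$ \cite{FFRe,Ryb06,FFT}. For $sl(2)$ the $\tau(\lambda;\cdot)$ generate $\BB$. Put $p_x(\nu)=\ip x\nu$, and let $\partial_y$ be the derivation of polynomials on $\g$ with $\partial_yp_x=p_{[y,x]}$. Equivariance then reads
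\begin{equation}\label{cov}
[y_{gl},B]+\partial_yB=0,\qquad y\in\g .
\end{equation}

We use three known facts about the algebra $\BB(\nu)$ of values at a fixed field.

(i) For real $\epsilon_k$ the algebra $\BB(0)$ is diagonalizable and its joint eigenspaces are irreducible $\g$-modules \cite{Ryb}. We call them {\em multiplets}.

(ii) For regular $\nu$, not necessarily semisimple, $\BB(\nu)$ has a cyclic vector in $\HH$ and is a zero-dimensional complete intersection \cite{FFRy}. The local factors of such an algebra have one-dimensional socles, so each joint eigenspace is one-dimensional.

(iii) Take simple roots $\alpha_1,\dots,\alpha_M$, repetitions allowed, root vectors $f_j\in\g_{-\alpha_j}$, and distinct numbers $\mu_j$ different from the $\epsilon_k$. For $I\subset[M]=\{1,\dots,M\}$ put
\begin{align}
\psi(I)&=\sum\ \bigotimes_{k=1}^N
\frac{f_{j_1}\cdots f_{j_b}\,\Omega_k}{(\mu_{j_1}-\mu_{j_2})\cdots(\mu_{j_{b-1}}-\mu_{j_b})(\mu_{j_b}-\epsilon_k)},\label{bv}\\
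\beta_j(I)&=\sum_k\frac{\ip{\alpha_j}{\omega_k}}{\mu_j-\epsilon_k}
-\sum_{l\in I,\ l\ne j}\frac{\ip{\alpha_j}{\alpha_l}}{\mu_j-\mu_l}.
\end{align}
The sum in (\ref{bv}) runs over the ways of distributing $I$ into ordered lists $(j_1,\dots,j_b)$, one possibly empty list for each site. Let $\nu$ be a regular element of the Cartan subalgebra. If the Bethe equations $\alpha_j(\nu)+\beta_j([M])=0$ hold for all $j$, then $\psi([M])$ is zero or a joint eigenvector of $\BB(\nu)$ \cite{FFT}.

We now deform the model. Let $r\in\Lambda^2\g$ be any solution of the classical Yang-Baxter equation, and define $Rx=(\ip x\cdot\ot\mathrm{id})\,r$. The equation is equivalent to
\begin{equation}\label{YB}
[Rx,Ry]=R[x,y]_R,\qquad [x,y]_R=[Rx,y]+[x,Ry],
\end{equation}
and $r(\lambda,\mu)=\sum_aT_a\ot T_a/(\lambda-\mu)+r$ is a rational $r$-matrix \cite{Sto}. We allow any field $\chi\in\g$ which preserves it,
\begin{equation}\label{chi}
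[\chi\ot1+1\ot\chi,\,r]=0 .
\end{equation}
The operator $L(\lambda)=\chi_0+\sum_kr_{0k}(\lambda,\epsilon_k)$ has components $x(\lambda)+Q_x$, and the transfer matrix is
\begin{equation}\label{t}
t(\lambda)=\sum_a\big(T_a(\lambda)+Q_{T_a}\big)^2,\qquad Q_x=\ip x\chi+(Rx)_{gl}.
\end{equation}

Thus the field in (\ref{tau}) has been replaced by operators which commute neither with each other nor with the spins. To make the same replacement in the higher integrals we need an ordering rule. Put
$$
\delta=\sum_a[RT_a,T_a],\qquad \chi'=\chi-\tfrac12\delta,
$$
and define a linear map $\varphi\mapsto\wh\varphi$ from polynomials on $\g$ to $U(\g)$ by
\begin{equation}\label{rec}
\wh1=1,\qquad \wh{\varphi p_x}=\wh\varphi\,\big(\ip x{\chi'}+Rx\big)+\wh{\partial_{Rx}\varphi}.
\end{equation}
For $B=\sum_i\varphi_ib_i$ with $b_i\in\End\HH$, set $\wh B=\sum_i(\wh\varphi_i)_{gl}\,b_i$.

\res{A}{The rule (\ref{rec}) is consistent, and $B\mapsto\wh B$ is an algebra homomorphism on equivariant polynomials. It sends $\tau(\lambda;\cdot)$ to $t(\lambda)$. Hence the image $\wh\BB$ of $\BB$ is a commutative algebra of integrals of motion of the deformed model. If $\chi$ is regular and $r$ is replaced by $\xi r$, then $\wh\BB$ is a maximal commutative subalgebra of $\End\HH$ for all but finitely many $\xi$.}

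The proof combines a module placed at $\lambda=\infty$, as in Ref.~\cite{FFT}, with the Adler-Kostant-Symes splitting, which was applied to Gaudin models in Ref.~\cite{ER}. Let $\mathfrak d$ be the Lie algebra spanned by $\g$ and the commuting elements $p_x$, with $[y,p_x]=p_{[y,x]}$. By (\ref{YB}),
$$
[p_x+Rx,\ p_y+Ry]=p_{[x,y]_R}+R[x,y]_R ,
$$
so the elements $p_x+Rx$ span a subalgebra complementary to $\g$. Condition (\ref{chi}) says that $\ad\chi$ commutes with the skew operator $R$, which gives $\ip\chi{[x,y]_R}=0$. The trace of $y\mapsto[x,y]_R$ is $\tr(\ad x\circ R)=\ip x\delta$, so $\delta$ is also orthogonal to all brackets $[x,y]_R$. Therefore $p_x+Rx\mapsto\ip x{\chi'}$ is a character.

Let $\mathcal M$ be the $\mathfrak d$-module induced from this character, with generator $|0\rangle$. By the Poincar\'e-Birkhoff-Witt theorem it is free of rank one over $U(\g)$. We may thus define $\wh\varphi$ by $\varphi|0\rangle=\iota(\wh\varphi)|0\rangle$, where $\iota$ is the antipode. The identity
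$$
\varphi p_x|0\rangle=\varphi\big(\ip x{\chi'}-Rx\big)|0\rangle
=\big(\ip x{\chi'}-Rx\big)\varphi|0\rangle+(\partial_{Rx}\varphi)|0\rangle
$$
is then (\ref{rec}). The algebra of all polynomials $\g\to\End\HH$ acts on $\HH\ot\mathcal M$. By (\ref{cov}) the equivariant ones commute with the diagonal action of $\g$, so they act on the space of coinvariants. The map $v\ot\iota(y)|0\rangle\mapsto y_{gl}v$, $y\in U(\g)$, identifies this space with $\HH$, and $B$ acts there as $\wh B$. This proves multiplicativity.

Since $\sum_a[Q_{T_a},T_a(\lambda)]=\delta(\lambda)$, the rule (\ref{rec}) gives
\begin{align*}
2\,\wh{\nu(\lambda)}&=2\sum_aQ_{T_a}T_a(\lambda)-\delta(\lambda)
=\sum_a\big(Q_{T_a}T_a(\lambda)+T_a(\lambda)Q_{T_a}\big),\\
\wh{\ip\nu\nu}&=\sum_a\big(Q_{T_a}-\tfrac12\ip{T_a}\delta\big)^2+Q_\delta-\tfrac12\ip\delta\delta
=\sum_aQ_{T_a}^2-\tfrac14\ip\delta\delta .
\end{align*}
So $\wh\tau=t-\frac14\ip\delta\delta$, and we show below that $\ip\delta\delta=0$. Finally, for the $r$-matrix $\xi r$ the operators $\wh B$ are polynomial in $\xi$ and equal $B(\chi)$ at $\xi=0$. For regular $\chi$ the cyclic vector of (ii) therefore stays cyclic outside the zeros of a nonzero polynomial in $\xi$. A commutative algebra with a cyclic vector is its own commutant, which gives the last claim.

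The spectrum can be found without classifying the pairs $(r,\chi)$.

\res{B}{The closure of the $G$-orbit of $(r,\chi)$ contains a pair $(\bar r,\bar\chi)\in\Lambda^2\mathfrak h\times\mathfrak h$, where $\mathfrak h$ is a Cartan subalgebra. For any such pair, the joint eigenvalues of the $\wh B$, counted with algebraic multiplicity, are those of the undeformed operators $B(\nu_\omega)$ on the weight spaces $\HH[\omega]$, where
\begin{equation}
\nu_\omega=\bar\chi+(\mathrm{id}\ot\omega)\,\bar r
\end{equation}
and $\omega$ runs over the weights of $\HH$.}

Choose a Levi subalgebra $\mathfrak l\subseteq\g$ of least dimension such that the orbit closure contains a pair $(\bar r,\bar\chi)\in\Lambda^2\mathfrak l\times\mathfrak l$. This pair still obeys (\ref{YB}) and (\ref{chi}). Hence the image $\mathfrak f$ of $\bar R$ is a subalgebra normalized by $\bar\chi$, and the inverse of $\bar r\in\Lambda^2\mathfrak f$ is a nondegenerate 2-cocycle on $\mathfrak f$ \cite{Dri,Sto}. The subalgebra $\mathfrak s=\mathfrak f+\mathbb C\bar\chi$ lies in no proper parabolic subalgebra of $\mathfrak l$. Otherwise a one-parameter subgroup would contract the pair into a smaller Levi subalgebra.

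Every non-semisimple subalgebra of a complex semisimple Lie algebra lies in a proper parabolic subalgebra (Morozov's theorem, see \cite{Bou}). So the projection of $\mathfrak s$ to $[\mathfrak l,\mathfrak l]$ is semisimple, possibly zero. It follows that $\mathfrak s$ and its ideal $\mathfrak f$ are reductive. The cocycle identity makes $[\mathfrak f,\mathfrak f]$ orthogonal to the centre of $\mathfrak f$. By Whitehead's lemma, the cocycle on $[\mathfrak f,\mathfrak f]$ is the Killing product of $[x,y]$ with a fixed element. That element lies in the kernel of the cocycle, so it vanishes, and nondegeneracy forces $[\mathfrak f,\mathfrak f]=0$. Then $\mathfrak s$ is solvable and lies in a Borel subalgebra of $\mathfrak l$. This cannot be proper, so $\mathfrak l$ is a Cartan subalgebra.

For $\bar r$ we have $\delta=0$. Since $\ip\delta\delta$ is a $G$-invariant polynomial in $r$, it vanishes for $r$ as well, which completes (A). Next, (\ref{rec}) shows that $\wh B$ depends polynomially on $(r,\chi)$, and that conjugating the pair conjugates $\wh B$. The characteristic polynomial of every $\wh B$ is therefore constant on the orbit closure, and so is the joint spectrum. For $(\bar r,\bar\chi)$, induction in (\ref{rec}) shows that $\wh\varphi$ lies in $U(\mathfrak h)$ and takes the value $\varphi(\nu_\omega)$ on $\HH[\omega]$; the last term of (\ref{rec}) drops out because $[\bar Rx,\nu_\omega]=0$. As $B(\nu_\omega)$ preserves weights, $\wh B=B(\nu_\omega)$ on $\HH[\omega]$. This proves (B).

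The contraction used in this proof preserves eigenvalues but can destroy Jordan blocks. We now determine these for the Jordanian models. From here on the $\epsilon_k$ are real. Let $e,h$ belong to an $sl(2)$-triple in $\g$, with $[h,e]=2e$, and take
\begin{equation}
r=\xi\,(h\ot e-e\ot h),\qquad\chi=ce,\qquad E=e_{gl},\quad H=h_{gl}.
\end{equation}
Each $\wh B$ commutes with $E$, because $e$ preserves $(r,\chi)$. We have $\delta=-4\xi e$ and $\chi'=(c+2\xi)e$. If $x$ is orthogonal to $h$ and $e$, then (\ref{rec}) gives $\wh{\varphi p_x}=0$. So $\wh\varphi$ depends only on the restriction of $\varphi$ to the plane $\nu=\kappa h+\gamma e$. On this plane $\partial_h=-2\gamma\,\partial/\partial\gamma$ and $\partial_e=2\kappa\,\partial/\partial\gamma$, and (\ref{rec}) yields
$$
\wh{\kappa^p\gamma^q}=(\xi e)^p\prod_{j=1}^q\big(c-\xi(h-2j)\big).
$$
For equivariant $B$ write $B(\kappa h+\gamma e)=\sum\kappa^p\gamma^qB_{pq}$. Equation (\ref{cov}) becomes
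\begin{equation}\label{EH}
[H,B_{pq}]=2qB_{pq},\qquad[E,B_{pq}]=-2(q+1)B_{p-1,q+1},
\end{equation}
with $B_{-1,q}=0$. We obtain all deformed integrals in closed form:
\begin{equation}\label{hat}
\wh B=\sum_{p,q}(\xi E)^pB_{pq}\prod_{j=0}^{q-1}\big(c-\xi(H+2j)\big).
\end{equation}
In particular,
\begin{align}
t(\lambda)&=t_0(\lambda)+2\xi E\,h(\lambda)+2e(\lambda)(c-\xi H)+\xi^2\ip hhE^2\notag\\
&=\xi^2\ip hhE^2+\frac{2cE}\lambda+\frac{J_2}{\lambda^2}+\dots,\label{exp}\\
J_2&=C_{gl}+2\sum_k\epsilon_k\big(\xi Eh_k+e_k(c-\xi H)\big),\notag
\end{align}
where $C_{gl}=\sum_a(T_a)_{gl}^2$. For $sl(2)$ we take $\ip xy=\frac12\tr xy$ and $e=X^+$, and $J_2$ is then the Hamiltonian (\ref{KSJ}).

By (\ref{hat}), if $B$ is homogeneous of degree $s$, then $\wh B$ raises $H$ by $2s$, and so vanishes for large $s$. The homomorphism therefore extends to equivariant power series. This lets us transfer the perturbation theory of the ordinary model. Choose an element of $\BB$ whose value at $\nu=0$ has different eigenvalues on different multiplets $W$. For small $\nu$, let $P_W(\nu)$ be its spectral projector for the group of eigenvalues issuing from $W$. These projectors are holomorphic and equivariant, and they commute with $\BB(\nu)$. Set
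\begin{equation}
U(\nu)=\sum_WP_W(\nu)P_W(0).
\end{equation}
Then $U(0)=1$, and $U^{-1}BU$ commutes with each $P_W(0)$ for all $B\in\BB$. By (A), the operator $\wh U$ is invertible and $\wh U^{-1}\wh B\wh U$ preserves every multiplet. Moreover $\wh U$ commutes with $E$.

\res{C}{Let $c\ne0$. For all but finitely many $\lambda$, the transfer matrix $t(\lambda)$ is similar to $t_0(\lambda)+E$. Its Jordan blocks therefore have the dimensions of the irreducible $sl(2)$-components of $\HH$. Likewise $J_2$ is similar to $C_{gl}+E$ after any common shift of the $\epsilon_k$, with finitely many exceptions.}

On a multiplet $W$ the operator $\wh U^{-1}t(\lambda)\wh U$ is the scalar $t_0(\lambda)|_W$ plus an operator $Z=Z_1+Z_2+\dots$, where $Z_s$ raises $H$ by $2s$. By (\ref{exp}), $Z_1=2cE/\lambda+O(\lambda^{-2})$. Conjugating by $\exp(yH)$ and rescaling, we see that $Z_1$ is a limit of multiples of conjugates of $Z$. Hence on $W$
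$$
\rk Z^p\ge\rk Z_1^p\ge\rk E^p
$$
for large $\lambda$. As $Z$ is rational in $\lambda$, this holds for all but finitely many $\lambda$. Conversely, $Z^p$ maps the subspace $H\ge-p$ into the subspace $H\ge p$, so
$$
\rk Z^p\le\dim W_{H<-p}+\dim W_{H\ge p}=\rk E^p .
$$
The last equality holds because both sides equal $\max(d-p,0)$ on an irreducible $sl(2)$-module of dimension $d$. Thus $Z$ and $E$ are similar. A shift $\epsilon_k\to\epsilon_k+y$ replaces $J_2$ by $J_2+2cyE$, and the same argument applies with $y\to\infty$.

To describe the eigenstates, let the triple be principal, so that $\alpha(h)=2$ for every simple root and $e$ is a sum of simple root vectors. All eigenvalues of $H$ on $\HH$ then have the same parity. For a multiplet $W$, let $n$ be the largest and $n_-$ the smallest eigenvalue of $H$ on $W\cap\ker E$.

The operators $B(e)=\sum_sB_{0s}$ are triangular with respect to $H$, with diagonal part $B(0)$. The joint eigenvalue belonging to $W$ occurs once in the invariant subspace $H\ge n$ and does not occur in $H>n$. So $\BB(e)$ has an eigenvector
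\begin{equation}\label{psi}
\psi_0+\psi_1+\psi_2+\dots,\qquad H\psi_s=(n+2s)\psi_s ,
\end{equation}
in which $\psi_0$ is the highest vector of $W$. Since the nilpotent operator $E$ belongs to $\BB(e)$, we have $E\psi_s=0$.

\res{D}{For all $c$ and $\xi$ the vector
\begin{equation}\label{Psi}
\Psi_W=\sum_{s\ge0}a_s\psi_s,\qquad a_s=\prod_{j=1}^s\big(c-\xi(n+2j)\big),
\end{equation}
satisfies $\wh B\Psi_W=B(0)|_W\,\Psi_W$ for all $B\in\BB$. For $c\ne0$ it spans this joint eigenspace if and only if
\begin{equation}\label{nonres}
c\notin\{\xi(n_-+2),\ \xi(n_-+4),\ \dots,\ \xi n\}.
\end{equation}
Suppose that $\psi_0=\psi([M])$ for an isolated solution of the zero-field Bethe equations $\beta_j([M])=0$, with the normalization $\ip e{f_j}=1$. Then
\begin{equation}\label{psis}
\psi_s=\sum_{|I|=M-s}\psi(I).
\end{equation}}

Consider $K=\ker E$. On $K$ we may replace $E^pB_{pq}$ in (\ref{hat}) by $(\ad E)^pB_{pq}$. By (\ref{EH}) this equals $(-2)^p(s!/q!)B_{0s}$, where $s=p+q$. We then use $\sum_{q=0}^s(-1)^{s-q}\binom zq=\binom{z-1}s$ with $z=(c-\xi H)/2\xi$, and find
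\begin{equation}\label{ker}
\wh B|_K=\sum_sB_{0s}\,w(H)\,w(H+2)\cdots w(H+2s-2),\qquad w(m)=c-\xi(m+2).
\end{equation}
For $\xi=0$ this is immediate. It follows that $\wh B\Psi_W=\sum_{s,q}a_{s+q}B_{0s}\psi_q$, and the first claim follows from (\ref{psi}).

If $c\ne0$, then $E\in\wh\BB$ by (\ref{exp}), so every joint eigenvector lies in $K$. Suppose first that $w$ has no zero among the integers of the parity of $n$. Choose a nowhere vanishing function $D$ on these integers with $D(m+2)=w(m)D(m)$. Then $\wh B\,D(H)=D(H)B(e)$ on $K$. Since $e$ is regular, uniqueness follows from (ii).

Suppose instead that $w(m_0)=0$; there is only one such $m_0$. By (\ref{ker}), both $K_{H\le m_0}$ and $K_{H>m_0}$ are invariant under $\wh\BB$. The same rescaling identifies them with the quotient $K/K_{H>m_0}$ and the submodule $K_{H>m_0}$ of the $\BB(e)$-module $K$. By triangularity, the eigenvalue of $W$ occurs in both exactly when $n_-\le m_0<n$, and then each of them contains an eigenvector. Otherwise the generalized eigenspace is isomorphic to that of $\BB(e)$ in $K$, and (ii) again gives uniqueness. This proves the criterion (\ref{nonres}).

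For (\ref{psis}) we need an identity which goes back to Ref.~\cite{SV}:
\begin{equation}\label{Epsi}
E\psi(I)=\sum_{j\in I}\beta_j(I)\,\psi(I\setminus\{j\}).
\end{equation}
To check it, commute $e$ through the list at site $k$. Removing $f_j$ produces the factor $\ip{\alpha_j}{\omega_k-\sum_l\alpha_l}$, where $l$ runs over the entries to the right of $j$. Fix the list without $j$. Inserting $\mu_j$ between a left neighbour $x$ and a right neighbour $y$, possibly $y=\epsilon_k$, multiplies the coefficient in (\ref{bv}) by $(\mu_j-y)^{-1}-(\mu_j-x)^{-1}$. At the left end the second term is absent. The sum over all positions telescopes to $(\mu_j-\epsilon_k)^{-1}$, and the sum over positions to the left of $l$ telescopes to $(\mu_j-\mu_l)^{-1}$. Summing over $k$ gives (\ref{Epsi}).

An isolated zero of a holomorphic map $\mathbb C^M\to\mathbb C^M$ persists under small perturbations. So for small $\kappa\ne0$ there is a nearby solution of $\beta_j([M])=-2\kappa$, which are the Bethe equations in the field $\kappa h$. Let $\psi_s'$ be the right side of (\ref{psis}) at this solution. In $\sum_{j\notin I}\beta_j(I\cup\{j\})$ we may replace each term by $\beta_j([M])$, because the added terms cancel in pairs. Hence $E\psi'_s=-2\kappa(s+1)\psi'_{s+1}$, that is,
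$$
\exp(-E/2\kappa)\,\psi_0'=\sum_s\psi'_s .
$$
The element $\exp(-e/2\kappa)$ conjugates $\kappa h$ to $\kappa h+e$. By (iii) and equivariance, this sum is an eigenvector of $\BB(\kappa h+e)$. Letting $\kappa\to0$ and using (ii) proves (\ref{psis}).

For $sl(2)$ we have $n_-=n$, so the set in (\ref{nonres}) is empty. For every $c\ne0$ there is exactly one joint eigenstate per multiplet. In this case $\psi(I)=\prod_{j\in I}2X^-(\mu_j)\,\Omega$ with $\Omega=\ot_k\Omega_k$, and
\begin{equation}\label{prod}
\Psi_W=\prod_{j=1}^M\Big(2X^-(\mu_j)+c-\xi H+2\xi(j-1)\Big)\,\Omega ,
\end{equation}
with $j$ increasing from left to right. Indeed, when the product is expanded, the $i$th diagonal factor from the right contributes $c-\xi(n+2i)$, wherever it stands. These are the states of Ref.~\cite{KSJ}, provided the constant coming from the field is included in the creation operator. For generic $\epsilon_k$ the Bethe vectors of isolated solutions give the highest vectors of all multiplets \cite{ScV}. So for $c\neq0$ the states (\ref{prod}) then exhaust the joint eigenstates.

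They do not span $\HH$, and we now complete them to a basis. Let $\g=sl(2)$, and let $v$ be the lowest vector of a multiplet $W$ of dimension $n+1$. The image of $P_W(\kappa h)$ has one-dimensional weight spaces. Hence
$$
v_j(\kappa)=P_W(\kappa h)E^jv=\sum_{s\ge0}\kappa^sv_j^{(s)},\qquad j=0,\dots,n,
$$
are eigenstates of the ordinary Richardson model, with magnetization $H=2j-n$. Denote their eigenvalues under $\tau(\lambda;\kappa h)$ by $\Lambda_j(\lambda;\kappa)=\sum_s\kappa^s\Lambda_j^{(s)}(\lambda)$. Introduce the Lagrange polynomials
$$
\ell^{\,s}_j(z)=\prod_{0\le i\le s,\ i\ne j}\frac{z-i}{j-i},\qquad\text{evaluated at}\quad z=\frac12\Big(\frac c\xi+n\Big).
$$

\res{E}{Define the finite sum
\begin{equation}\label{Phi}
\Phi_W=\sum_{s\ge0}\ \sum_{j=0}^{\min(s,n)}\xi^s\,\ell^{\,s}_j(z)\,E^{s-j}v_j^{(s)} .
\end{equation}
Then $E^{n+1}\Phi_W=0$, and the chains $\Phi_W,E\Phi_W,\dots,E^n\Phi_W$, taken over all multiplets, form a basis of $\HH$. On the span of each chain
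\begin{equation}\label{normal}
t(\lambda)=\sum_{j=0}^n\ell^{\,n}_j(z)\,\Lambda_j(\lambda;\xi E).
\end{equation}
This holds for all $c$ and $\xi$, with $\xi=0$ understood as a limit.}

Let $\xi\neq0$, and let $B$ be equivariant and homogeneous of degree $s$. Since $Hv=-nv$, Eqs.~(\ref{hat}) and (\ref{EH}) give, respectively,
\begin{align*}
\wh Bv&=\xi^s\sum_{q=0}^s2^qq!\binom zqE^{s-q}B_{s-q,q}\,v,\\
B(h)E^jv&=\sum_{q=0}^{\min(s,j)}2^qq!\binom jqE^{j-q}B_{s-q,q}\,v .
\end{align*}
So $\wh Bv$ is a polynomial in $z$ of degree at most $s$, and at the integer point $z=j\ge0$
\begin{equation}\label{nodes}
\wh Bv=\xi^sE^{s-j}B(h)E^jv\quad(j\le s),\qquad E^{j-s}\wh Bv=\xi^sB(h)E^jv\quad(j\ge s).
\end{equation}
Apply the first relation to the homogeneous components of $U$, and interpolate at $z=0,\dots,s$. This gives $\Phi_W=\wh Uv$. The assertions about the chains follow, since $\wh U$ is invertible and commutes with $E$.

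Now let $B$ be the component of degree $s$ of $U^{-1}\tau U$. It preserves $W$, and $B(h)E^jv=\Lambda_j^{(s)}E^jv$. As $\wh B$ raises $H$ by $2s$, the vector $\wh Bv$ vanishes for $s>n$. For $s\le n$ it equals $\pi_s(z)(\xi E)^sv$, with a polynomial $\pi_s$ of degree at most $s$. By (\ref{nodes}), $\pi_s(j)=\Lambda_j^{(s)}$ for all $j=0,\dots,n$, so $\pi_s(z)=\sum_j\ell_j^{\,n}(z)\Lambda_j^{(s)}$. Summing over $s$ and applying $\wh U$ proves (\ref{normal}). The limit $\xi\to0$ exists because (\ref{hat}) is polynomial in $c$ and $\xi$.

Equation (\ref{normal}) says that the deformation exchanges a coupling constant and a conserved charge. The field $\kappa\propto1/g$ of the Richardson model becomes the conserved operator $\xi E$, and the conserved magnetization is continued to the coupling $c/\xi$. The equation also settles the cases excluded in (C). On a chain, each integral of motion is a polynomial in $E$ obtained from (\ref{normal}). If its nonconstant part starts with $E^d$, $d\le n$, then it has $d$ Jordan blocks whose sizes differ by at most one.

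For example, let $n\ge1$, and let $\theta$ be the expectation value of $\sum_k\epsilon_kh_k$ in the highest state of $W$. The coefficient of $\lambda^{-2}$ in $\tau(\lambda;\kappa h)$ is $C_{gl}+2\kappa\sum_k\epsilon_kh_k$. By the Wigner-Eckart theorem its eigenvalue on $v_j(\kappa)$ is $n(n+2)+2\kappa\theta(2j-n)/n+O(\kappa^2)$. Hence on the chain
\begin{equation}
J_2=n(n+2)+\frac{2c\,\theta}n\,E+O(E^2),
\end{equation}
and the Hamiltonian (\ref{KSJ}) forms a single block there if and only if $c\,\theta\ne0$.

At $c=0$ we have $z=n/2$, and the reflection symmetry $\Lambda_{n-j}(\lambda;\kappa)=\Lambda_j(\lambda;-\kappa)$ makes (\ref{normal}) even in $E$. Every chain with $n\ge1$ then contains a second joint eigenstate $E^{n-1}\Phi_W$. So at $c=0$ the states (\ref{prod}) do not give all eigenstates.

As an illustration take two spins $1/2$ with $\epsilon_1=-\epsilon_2=\epsilon$. The three Richardson levels of the triplet are $8$, $4+4\sqrt{1+\kappa^2\epsilon^2}$ and $8$. Equation (\ref{normal}) gives $J_2=8+\frac12\epsilon^2(4\xi^2-c^2)E^2$ on its chain, which is diagonalizable only for $c=\pm2\xi$.

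We turn finally to entanglement, again for arbitrary $\g$ and the principal triple. Give each $V_k$ the Hermitian product invariant under the compact form of $G$. Let $\Psi_W$ be a Bethe state (\ref{Psi}), (\ref{psis}) with $M\ge1$ roots, and divide the sites into two sets $A$ and $A'$. For ordinary Bethe states the Schmidt rank is known to be at most $2^M$ \cite{MKV,SaV}. For a state of rank at most $2^M$, let $\Gamma$ be the geometric mean of its $2^M$ normalized Schmidt weights, padded with zeros if necessary. Up to a constant factor this is the $G$-concurrence of Ref.~\cite{Gour}.

\res{F}{For all $c$ and $\xi$ the Schmidt rank of $\Psi_W$ is at most $2^M$, so its entanglement entropy is at most $M\ln2$. For every bipartition
\begin{equation}\label{ent}
\Gamma(\Psi_W)=\frac{\|\psi_0\|^2}{\sum_{s=0}^M|a_s|^2\,\|\psi_s\|^2}\ \Gamma(\psi_0).
\end{equation}
Let $\g=sl(2)$, and let each part contain at least $2M-1$ sites of nonzero spin. Then the rank is exactly $2^M$, and $\Gamma(\Psi_W)<\Gamma(\psi_0)$ unless $c=\xi(n+2)$, in which case $\Psi_W=\psi_0$.}

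Let $\psi_A(I)$ and $\psi_{A'}(I)$ be the vectors (\ref{bv}) built on the two parts. Sorting the lists in (\ref{bv}) by the part they belong to gives
$$
\Psi_W=\sum_{I\cap I'=\emptyset}a_{M-|I|-|I'|}\ \psi_A(I)\ot\psi_{A'}(I').
$$
This proves the bound on the rank. As a matrix, $\Psi_W=Y_A\,\mathcal A\,Y_{A'}^T$, where $Y_A$ has columns $\psi_A(I)$ and $\mathcal A$ is the $2^M\times2^M$ matrix of coefficients. If $I'$ is replaced by its complement, $\mathcal A$ becomes triangular with respect to inclusion, with diagonal entries $a_0=1$. Thus $|\det\mathcal A|=1$ for all $c$ and $\xi$. The unnormalized Schmidt weights are the eigenvalues of $(Y_A^\dagger Y_A)\,\mathcal A\,(Y_{A'}^T\overline{Y}_{A'})\,\mathcal A^\dagger$. Their product is a product of two Gram determinants, and does not depend on $c$ or $\xi$. At $c=\xi=0$ the state is $\psi_0$, and the $\psi_s$ are mutually orthogonal. Normalizing the state gives (\ref{ent}).

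For $sl(2)$ it remains to show that the $\psi_A(I)$ are linearly independent. Vectors with different $|I|$ have different weights, so suppose that $\sum_{|I|=p}b_I\psi_A(I)=0$. Taking components in which $p$ different sites are lowered, we see that
$$
F(x_1,\dots,x_p)=\sum_{|I|=p}b_I\ \mathrm{per}\Big(\frac1{\mu_i-x_l}\Big)_{i\in I,\ 1\le l\le p}
$$
vanishes whenever the $x_l$ are distinct levels of nonzero spin in $A$. Here per denotes the permanent. After multiplication by $\prod_{j,l}(\mu_j-x_l)$, the function $F$ is a polynomial of degree less than $M$ in each variable. With the other variables fixed, at least $2M-1-(p-1)\ge M$ levels remain available. So $F$ vanishes identically, one variable at a time, and its residues at the $\mu_i$ give $b_I=0$. The same argument applies to $A'$, so the rank is $2^M$. Applied to the whole chain, it shows that $\psi_1\ne0$. The factor in (\ref{ent}) is therefore less than one unless $a_1=0$, and then all $a_s$ with $s\ge1$ vanish.

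Two problems lie beyond these results. For a general pair $(r,\chi)$ we have found the integrals of motion and the spectrum, but we have determined Jordan blocks and eigenstates only for Jordanian deformations. Rational $r$-matrices whose deformation depends on the spectral parameters \cite{Sto,CMS} are also not covered.

\end{document}
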